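# A short proof of Ehrig's description of MV polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrig proved that the Mirković–Vilonen polytope of an LS gallery $\delta$ is the convex hull of the endpoints of the galleries $w\,e_w^{\max}\delta$, $w\in W$. He deduced this by showing that these galleries are the retractions of a generic point of the Bott–Samelson cell of $\delta$. We give a short proof of both statements, uniform in all types. They follow from an identity between cell closures, whose proof uses one $2\times2$ matrix factorization and the fact that the valuation of a generic sum is the minimum of the valuations.

## 1. Introduction

Let $G$ be a simply connected complex semisimple group, with Borel subgroup $B=TU$ and Weyl group $W$. Put $\mathcal O=\mathbb C[[t]]$. To an LS gallery $\delta$, Gaussent and Littelmann [GL] attach a cell $C(\delta)$ in a Bott–Samelson variety and a Mirković–Vilonen (MV) cycle $M_\delta$. For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, put
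$$
e_w^{\max}\delta=e_{\alpha_{i_\ell}}^{\max}\cdots e_{\alpha_{i_1}}^{\max}\delta,
\qquad
\Xi_w(\delta)=w\,e_w^{\max}\delta .
$$
Here $e_\alpha^{\max}$ applies the root operator $e_\alpha$ as often as possible. The $\Xi_w(\delta)$ are Ehrig's vertex galleries. Let $\dot w\in G$ be a lift of $w$, and let $r_w$ be the retraction of the affine building centred at infinity in the $w$-translate of the antidominant chamber. Full definitions are in Section 2.

**Theorem.** *Let $\delta$ be an LS gallery, for any dominant coweight $\lambda$.*

**(a)** *For every $w\in W$ and every reduced word for $w$,*
$$
\overline{U(\mathcal O)\,\dot w^{-1}\,C(\delta)}=\overline{C(e_w^{\max}\delta)} .
$$

**(b)** *The gallery $\Xi_w(\delta)$ does not depend on the reduced word. There is a dense open subset $O_\delta\subset C(\delta)$ such that $r_w(y)=\Xi_w(\delta)$ for all $y\in O_\delta$ and all $w\in W$.*

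**(c)** *The MV polytope of $M_\delta$ is $\operatorname{conv}\{\operatorname{wt}\Xi_w(\delta): w\in W\}$.*

### Previous proofs

Part (c) is the main theorem of Ehrig [E], and (b) is the retraction theorem from which he derives it. His proof cuts galleries into stable and directed sections and changes charts on the Bott–Samelson variety using Chevalley's commutator formula. He then follows the coordinates through successive changes of chart to show that they remain generic.

Bozec and Gaussent [BoG] prove an analogous retraction theorem for LS paths in the more general setting of masures. They carry Ehrig's sections and flips over to paths, and argue by induction using parabolic retractions onto trees.

Part (c) can also be extracted from comparison theorems for crystals. Baumann and Gaussent [BaG] prove that $\delta\mapsto M_\delta$ is a crystal isomorphism; see [BGL] for paths. Kamnitzer [K1, K2] describes MV polytopes by tropical Plücker relations, identifies their crystal structure, and reads string data from their edges.

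### What is new

The contribution is the proof, which is organized around identity (a). To my knowledge, this identity has not been stated before. For a simple reflection, both inclusions in (a) come from a single formula (Lemma 4), applied once to the initial sums and once to the final sums of a sequence of Laurent series. Equalities of closures compose along a reduced word, so no genericity has to be tracked through the induction.

The proof uses no changes of chart, commutator computations, flips, tropical Plücker relations or crystal isomorphism theorems. Independence of the reduced word, which [E] and [BoG] import from crystal theory, comes out as a consequence. The only inputs are the foundational facts listed in Section 2, and nothing from [E] or [BoG] is assumed.

Three ingredients have precedents. Lemma 2 is a gallery version of the Pitman transform and its inverse, as studied by Biane, Bougerol and O'Connell [BBO]. Lemma 3 is the parametrization of cells in [BaG, §5]. Discarding all root subgroups but one in Lemma 4 is the algebraic form of the parabolic retraction used in [BoG]. All three lemmas are proved below.

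## 2. Definitions and standard facts

### The building

Let $\mathcal K=\mathbb C((t))$, with valuation $\operatorname{val}$ and $\operatorname{val}0=\infty$. Put $N=U(\mathcal K)$. Let $\Phi^+$ be the set of positive roots, $x_\beta$ the root homomorphisms, and $X^\vee$ the cocharacter lattice of $T$.

The apartment $\mathcal A=X^\vee\otimes\mathbb R$ has walls $H_{\beta,m}=\{\beta=m\}$, for $\beta\in\Phi^+$ and $m\in\mathbb Z$. A point is *above* this wall if $\beta>m$ there. The group $G(\mathcal K)$ acts on the Bruhat–Tits building $\mathcal B\supset\mathcal A$, preserving the types of faces. We use the following facts ([BT]; see also [BaG, §5]).

**(B1)** For $\mu\in X^\vee$ and $z\in\mathcal K^\times$, the element $z^\mu$ acts on $\mathcal A$ as translation by $\operatorname{val}(z)\mu$, and $\dot w$ acts as $w$. The stabilizer of $0$ is $G(\mathcal O)$. Thus the affine Grassmannian $\mathcal G=G(\mathcal K)/G(\mathcal O)$ is the orbit of $0$, and $L_\mu=t^\mu G(\mathcal O)$ is the vertex $\mu$.

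**(B2)** For any root $\beta$, the element $x_\beta(z)$ fixes $p\in\mathcal A$ if and only if $\operatorname{val}z\ge\beta(p)$. The stabilizer of $p$ in $N$ is
$$
N_p=\prod_{\beta\in\Phi^+}x_\beta\bigl(t^{\lceil\beta(p)\rceil}\mathcal O\bigr).
$$

**(B3)** Every $N$-orbit in $\mathcal B$ meets $\mathcal A$ exactly once. The retraction centred at infinity in the antidominant chamber is given by $r(up)=p$ for $u\in N$ and $p\in\mathcal A$.

The other retractions are $r_w(y)=w\,r(\dot w^{-1}y)$. Since $T$ normalizes $N$ and fixes $\mathcal A$ pointwise, $r$ is $T$-invariant. Hence the choice of lifts $\dot w$ never matters.

Our signs are those of [BaG]. In [GL] and [E] the fibres of $r$ are orbits of $U^-(\mathcal K)$. The two conventions differ by the Chevalley involution of $G$ and give the same statements about galleries, retractions and vertices of $\mathcal A$.

### Galleries

We represent each face by its barycentre and list the small and large faces of a gallery in a single sequence. A *gallery* is thus a sequence $(p_0,\dots,p_n)$, with $n$ even, such that:

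- $p_j$ is an alcove for odd $j$;
- $p_j$ is a common codimension one face of $p_{j-1}$ and $p_{j+1}$ for even $j$ with $0<j<n$;
- $p_0=0$ is a vertex of $p_1$, and $p_n$ is the vertex of $p_{n-1}$ of the same type as $0$.

Fix a dominant $\lambda\in X^\vee$ and a minimal gallery $\gamma_\lambda$ in $\mathcal A$ from $0$ to $\lambda$. The galleries in $\mathcal B$ with the same sequence of types as $\gamma_\lambda$ form the Bott–Samelson variety $\Sigma$. The group $G(\mathcal O)$ acts on $\Sigma$, and the endpoint map $\pi:\Sigma\to\mathcal G$ is an equivariant morphism. Retractions are applied to galleries term by term.

Let $\Gamma\subset\Sigma$ be the set of galleries lying in $\mathcal A$, and let $\delta=(p_j)\in\Gamma$. Its *weight* is $\operatorname{wt}\delta=p_n$. It has a *fold* at an even index $0<j<n$ if $p_{j-1}=p_{j+1}$. The fold is *positive* if this alcove is above the wall through $p_j$. The *dimension* of $\delta$ is the number of pairs $(j,H)$ such that $j<n$ is even, $H$ is a wall through $p_j$, and $p_{j+1}$ is above $H$.

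Let $\alpha$ be a simple root, and call $h_j=\alpha(p_j)$ the *heights* of $\delta$. The height $h_j$ is an integer exactly when the face $p_j$ lies in a wall $H_{\alpha,m}$. In particular, $h_0=0$ and $h_n$ are integers. Consecutive faces lie in one closed alcove, so
$$
\text{no integer lies strictly between } h_{j-1}\text{ and } h_j. \tag{1}
$$

Let $m\le0$ be the least integer among the heights. If $m=0$, then $e_\alpha\delta$ is undefined. Otherwise, let $b$ be the first index of height $m$, and let $a$ be the last index before $b$ of height $m+1$. The *root operator* $e_\alpha$ keeps $p_j$ for $j\le a$, reflects $p_j$ in $H_{\alpha,m+1}$ for $a<j<b$, and translates $p_j$ by $\alpha^\vee$ for $j\ge b$.

We use the following facts from [GL]. See [BaG, §5.2] for the formulation with galleries of alcoves when $\lambda$ is singular.

**(G1)** If all folds of $\delta\in\Gamma$ are positive, then
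$$
\dim\delta\le\langle\rho,\lambda+\operatorname{wt}\delta\rangle+\#\{\beta\in\Phi^+:\beta(\lambda)=0\},
$$
where $\rho$ is half the sum of the positive roots. The *LS galleries* are the positively folded galleries for which equality holds. If $\delta$ is LS and $e_\alpha\delta$ is defined, then $e_\alpha\delta$ is LS.

**(G2)** The fibre $C(\delta)=\{y\in\Sigma:r(y)=\delta\}$ is a Białynicki-Birula cell, so it is irreducible and locally closed. For an LS gallery $\delta$, the associated MV cycle is $M_\delta=\overline{\pi(C(\delta))}$.

By its definition, $C(\delta)$ is stable under $T$ and $U(\mathcal O)$.

### Polytopes

The *MV polytope* of $M_\delta$ is its image under the moment map. Two further facts are used, only for part (c).

**(P1)** This image is $\operatorname{conv}\{\mu:L_\mu\in M_\delta\}$ [A, §6].

**(P2)** $\overline{NL_\nu}=\bigcup_{\mu\le\nu}NL_\mu$, where $\mu\le\nu$ means that $\nu-\mu$ is a sum of positive coroots [MV, Proposition 3.1].

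## 3. Formulas for $e_\alpha^{\max}$

In this section and the next, fix a simple root $\alpha$ and an LS gallery $\delta=(p_j)$. Write $h_j=\alpha(p_j)$, and let $-k$ be the least integer among the $h_j$.

The first lemma is the usual integrality property of LS galleries; compare [GL, §6].

**Lemma 1.** *We have $h_j\ge-k$ for all $j$.*

*Proof.* Suppose not. Since $h_0,h_n\ge-k$, property (1) gives indices $a<b$ with $h_a=h_b=-k$ and $h_j<-k$ for all $a<j<b$. None of the intermediate heights is an integer. Reflect $p_a,\dots,p_b$ in $H=H_{\alpha,-k}$. This gives a gallery $\delta'\in\Gamma$ of the same weight.

Since $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$, the reflection permutes the walls not parallel to $H$ and preserves the relation "above" for them. Folds along such walls therefore stay positive, and these walls contribute equally to $\dim\delta$ and $\dim\delta'$.

For walls parallel to $H$, the only change is that the alcoves with indices $a+1$ and $b-1$ are now above $H$. So any fold of $\delta'$ at $a$ or $b$ is positive, and the pair $(a,H)$ now counts towards the dimension. Thus $\delta'$ is positively folded and $\dim\delta'=\dim\delta+1$, contradicting (G1). ∎

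**Lemma 2.** *Write $e_\alpha^{\max}\delta=(q_j)$ and $g_j=\alpha(q_j)$. Then $g_j\ge0$ for all $j$, and*
$$
q_j=p_j-\min\bigl\{h_j,\ \lceil h_0\rceil,\dots,\lceil h_j\rceil\bigr\}\,\alpha^\vee, \tag{2}
$$
$$
p_j=q_j-\min\bigl\{g_j,\ \lceil g_{j+1}\rceil,\dots,\lceil g_n\rceil,\ k\bigr\}\,\alpha^\vee. \tag{3}
$$

*Proof.* For $0\le l\le k$, let $b_l$ be the first index of height $-l$. For $l<k$, let $a_l$ be the last index before $b_{l+1}$ of height $-l$, and put $a_k=n$. By (1),
$$
0=b_0\le a_0<b_1\le a_1<\dots<b_k\le a_k=n,
$$
and $-l-1<h_j<-l$ for $a_l<j<b_{l+1}$.

By descending induction on $l$, the gallery $e_\alpha^{k-l}\delta$ agrees with $\delta$ up to index $a_l$ and has least integer height $-l$. Indeed, if $l>0$, the next application of $e_\alpha$ reflects the part between $a_{l-1}$ and $b_l$ in $H_{\alpha,-l+1}$ and raises all later heights by $2$. Hence $e_\alpha^{\max}\delta=e_\alpha^k\delta$. Applying Lemma 1 to the LS gallery $e_\alpha^{k-l}\delta$ also gives
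$$
h_j\ge-l\qquad\text{for } j\le a_l .
$$

A point $p_j$ with $b_l\le j\le a_l$ is translated $l$ times. A point with $a_l<j<b_{l+1}$ is reflected in $H_{\alpha,-l}$ and then translated $l$ times. Therefore
$$
\begin{array}{lll}
q_j=p_j+l\alpha^\vee, & g_j=h_j+2l\ge l, & \text{if } b_l\le j\le a_l,\\[3pt]
q_j=p_j-h_j\alpha^\vee, & g_j=-h_j\in(l,l+1), & \text{if } a_l<j<b_{l+1}.
\end{array}
$$
In particular $g_j\ge0$. It remains to evaluate the two minima.

Suppose $b_l\le j\le a_l$. Every entry of the minimum in (2) is at least $-l$, and $h_{b_l}=-l$. Every entry of the minimum in (3) is at least $l$, and either $k=l$ or $g_{a_l}=l$. So the minima are $-l$ and $l$, as required.

Suppose $a_l<j<b_{l+1}$. For $i\le j$ we have $\lceil h_i\rceil\ge-l>h_j$. For $i>j$ we have $\lceil g_i\rceil\ge l+1>g_j$, and also $k\ge l+1$. So the minima are $h_j$ and $g_j=-h_j$, as required. ∎

## 4. The case of a simple reflection

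**Lemma 3.** *The cell $C(\delta)$ is the image of the map*
$$
\phi_\delta:N_{p_0}\times\dots\times N_{p_n}\to\Sigma,\qquad
(u_0,\dots,u_n)\mapsto(u_0u_1\cdots u_j\,p_j)_{0\le j\le n}.
$$

*Proof.* The entries with indices $j$ and $j+1$ are the images of $p_j$ and $p_{j+1}$ under the same element $u_0\cdots u_j\in N$. So the sequence is a gallery in $\Sigma$, and it retracts to $\delta$.

Conversely, let $(y_j)\in C(\delta)$. For $j<n$, one of $p_j,p_{j+1}$ is an alcove and the other is a face of it. By (B3), some $v_j\in N$ carries this alcove to the corresponding alcove of $(y_j)$. Since types are preserved, $v_jp_j=y_j$ and $v_jp_{j+1}=y_{j+1}$. Take $u_0=v_0$, $u_j=v_{j-1}^{-1}v_j$ for $0<j<n$, and $u_n=1$. ∎

We use the Laurent coefficients in (B2) as coordinates on the source of $\phi_\delta$. Only finitely many of them matter: all the $N_{p_j}$ lie in one group $t^\mu U(\mathcal O)t^{-\mu}$, and a sufficiently deep congruence subgroup of it fixes every $p_j$. So $\phi_\delta$ may be regarded as a morphism from a finite-dimensional affine space onto $C(\delta)$. In particular, every nonempty Zariski open subset of the source has dense image in $C(\delta)$.

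Let $s=s_\alpha$, and let $U'\subset U$ be the product of the root subgroups for $\Phi^+\setminus\{\alpha\}$. This is the unipotent radical of the minimal parabolic subgroup attached to $\alpha$, so it is normalized by $U$ and by $\dot s$. Each $u\in N$ is uniquely of the form $u'x_\alpha(z)$ with $u'\in U'(\mathcal K)$. Setting $\chi(u)=z$ defines a homomorphism $\chi:N\to(\mathcal K,+)$.

**Lemma 4.** *For $u\in N$, $p\in\mathcal A$ and any lift $\dot s$ of $s$,*
$$
r(\dot s\,u\,p)=p-\min\{\alpha(p),\ \operatorname{val}\chi(u)\}\,\alpha^\vee .
$$

*Proof.* Since $\dot s$ normalizes $U'(\mathcal K)$ and $r$ is $N$-invariant, we may assume $u=x_\alpha(z)$. If $\operatorname{val}z\ge\alpha(p)$, then $u$ fixes $p$, and the left side is $sp=p-\alpha(p)\alpha^\vee$.

Suppose $\operatorname{val}z<\alpha(p)$. The factorization
$$
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}1&z\\0&1\end{pmatrix}
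=
\begin{pmatrix}1&-z^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix}
\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}
$$
gives, for a suitable lift,
$$
\dot s\,x_\alpha(z)=x_\alpha(-z^{-1})\,z^{-\alpha^\vee}\,x_{-\alpha}(z^{-1}).
$$
The last factor fixes $p$ by (B2). The middle factor translates $p$ by $-\operatorname{val}(z)\alpha^\vee$. The first factor lies in $N$ and does not affect $r$. ∎

**Proposition 5.** $\ \overline{U(\mathcal O)\,\dot s\,C(\delta)}=\overline{C(e_\alpha^{\max}\delta)}$.

*Proof.* Write $\eta=e_\alpha^{\max}\delta=(q_j)$ and $g_j=\alpha(q_j)$.

*The inclusion $\subset$.* Let $y=\phi_\delta(u_0,\dots,u_n)$ and $z_i=\chi(u_i)$. By (B2), the $z_i$ range independently over $t^{\lceil h_i\rceil}\mathcal O$. Consider the conditions
$$
\operatorname{val}(z_0+\dots+z_j)=\min\{\lceil h_0\rceil,\dots,\lceil h_j\rceil\}\qquad(0\le j\le n).
$$
Each says that one coefficient of the sum does not vanish, and that coefficient is a nonzero linear function of the coordinates. So all the conditions hold on a nonempty open set.

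On this set, Lemma 4 and (2) give $r(\dot s y_j)=q_j$ for every $j$. Thus $\dot s$ maps a dense subset of $C(\delta)$ into $C(\eta)$, and so $\dot sC(\delta)\subset\overline{C(\eta)}$. The right side is closed and $U(\mathcal O)$-stable, which proves the inclusion.

*The inclusion $\supset$.* Now let $y=\phi_\eta(u_0,\dots,u_n)$ and $z_i=\chi(u_i)$. The $z_i$ range independently over $t^{\lceil g_i\rceil}\mathcal O$. Consider the conditions
$$
\operatorname{val}(z_{j+1}+\dots+z_n+t^k)=\min\{\lceil g_{j+1}\rceil,\dots,\lceil g_n\rceil,k\}\qquad(0\le j\le n).
$$
Each is the nonvanishing of a nonzero affine function of the coordinates. So again they all hold on a nonempty open set. For a point of this set, put
$$
c=z_0+\dots+z_n+t^k,\qquad y'=\dot s^{-1}x_\alpha(-c)\,y .
$$
Since $k\ge0$ and all $g_i\ge0$, we have $c\in\mathcal O$, and hence $y'\in\Sigma$. Moreover,
$$
\chi\bigl(x_\alpha(-c)\,u_0\cdots u_j\bigr)=-(z_{j+1}+\dots+z_n+t^k).
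$$
Lemma 4, applied to the lift $\dot s^{-1}$, and (3) now give $r(y'_j)=p_j$ for every $j$. Hence $y'\in C(\delta)$, and
$$
y=x_\alpha(c)\,\dot s\,y'\in U(\mathcal O)\,\dot s\,C(\delta).
$$
These galleries $y$ are dense in $C(\eta)$, which proves the inclusion. ∎

## 5. Proof of the theorem

**(a)** We use induction on the length of $w$. For $w=1$, the claim holds because $C(\delta)$ is $U(\mathcal O)$-stable.

Otherwise write $w=vs$, where $s=s_\alpha$ is the last letter of the reduced word. Then $v\alpha\in\Phi^+$. Choose lifts with $\dot w^{-1}=\dot s\dot v^{-1}$. For $u=u'x_\alpha(z)\in U(\mathcal O)$, with $u'\in U'(\mathcal O)$ and $z\in\mathcal O$, we have
$$
\dot s\,u\,\dot v^{-1}=(\dot su'\dot s^{-1})\ \dot w^{-1}\ (\dot v\,x_\alpha(z)\,\dot v^{-1}).
$$
Both bracketed factors lie in $U(\mathcal O)$. Therefore
$$
U(\mathcal O)\,\dot w^{-1}C(\delta)=U(\mathcal O)\,\dot s\,\bigl(U(\mathcal O)\,\dot v^{-1}C(\delta)\bigr).
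$$
For $Y\subset\Sigma$, the closure of $U(\mathcal O)\dot sY$ depends only on $\overline Y$, since $G(\mathcal O)$ acts by homeomorphisms. The induction hypothesis and Proposition 5, applied to the LS gallery $e_v^{\max}\delta$, now give
$$
\overline{U(\mathcal O)\,\dot w^{-1}C(\delta)}
=\overline{U(\mathcal O)\,\dot s\,C(e_v^{\max}\delta)}
=\overline{C(e_w^{\max}\delta)} .
$$

**(b)** Fix a reduced word for $w$, put $\eta=e_w^{\max}\delta$, and let
$$
O_w=\{y\in C(\delta):\dot w^{-1}y\in C(\eta)\}=\{y\in C(\delta):r_w(y)=w\eta\}.
$$
By (a), $\dot w^{-1}C(\delta)\subset\overline{C(\eta)}$. By (G2), $C(\eta)$ is open in its closure. Hence $O_w$ is open in $C(\delta)$.

By (a) again, $U(\mathcal O)\dot w^{-1}C(\delta)$ is dense in $\overline{C(\eta)}$, so it meets $C(\eta)$. Since $C(\eta)$ is $U(\mathcal O)$-stable, $\dot w^{-1}C(\delta)$ itself meets $C(\eta)$. Thus $O_w$ is nonempty.

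As $C(\delta)$ is irreducible, the sets $O_w$ obtained from two reduced words for $w$ intersect. So $\Xi_w(\delta)=w\eta$ does not depend on the word. The set $O_\delta=\bigcap_{w\in W}O_w$ is open and dense, and has the required property.

**(c)** Put $\nu_w=\operatorname{wt}\Xi_w(\delta)$. By (b), the dense subset $\pi(O_\delta)$ of $M_\delta$ lies in
$$
r_w^{-1}(\nu_w)=\dot wN\dot w^{-1}L_{\nu_w}=\dot w\,NL_{w^{-1}\nu_w}
$$
for every $w\in W$.

Let $\xi$ be a cocharacter with $w^{-1}\xi$ regular and dominant. As $\tau\in\mathbb C^\times$ tends to $0$, the action of $\xi(\tau)$ contracts this orbit to $L_{\nu_w}$. Since $M_\delta$ is closed and $T$-stable, it contains $L_{\nu_w}$. By (P1), the MV polytope contains $\operatorname{conv}\{\nu_w:w\in W\}$.

Conversely, suppose $L_\mu\in M_\delta$. Since $M_\delta\subset\dot w\,\overline{NL_{w^{-1}\nu_w}}$, fact (P2) gives $w^{-1}\mu\le w^{-1}\nu_w$ for every $w$. Given a linear form $f$ on $\mathcal A$, choose $w$ such that $f\circ w$ is nonnegative on the positive coroots. Then $f(\mu)\le f(\nu_w)$. So no linear form separates $\mu$ from the points $\nu_w$, and $\mu$ lies in their convex hull. By (P1), this proves (c). ∎
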